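\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\df}{\coloneqq}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Principal eigenvalue of the infinity Laplacian]
{On the simplicity of the principal eigenvalue of the infinity Laplacian}
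\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the principal Dirichlet eigenvalue of the normalized infinity Laplacian need not be simple, which answers a question left open by Juutinen. Simplicity fails in every $\cC^1$ domain whose high ridge is disconnected. It also fails in some smooth star-shaped domains whose high ridge is a single point. On the other hand, we prove that it holds in a generic smooth domain. The same results are obtained for the $\infty$-ground states of Juutinen, Lindqvist and Manfredi.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the uniqueness of positive solutions to
\[
-\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2}\,=\,\lambda u\quad\text{in }\Omega,
\qquad u=0\quad\text{on }\partial\Omega,
\]
where $\Omega$ is a bounded domain in $\RN$, $N\geq 2$. We show that two positive solutions need not be proportional, even if $\Omega$ contains only one ball of maximal radius. We also show that the domains where this happens are exceptional in the sense of Baire.

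Berestycki, Nirenberg and Varadhan \cite{BNV} defined the principal eigenvalue of a linear operator through its positive supersolutions. Their definition uses no variational structure, and Birindelli and Demengel \cite{BD06} extended it to singular fully nonlinear operators. For the normalized $p$-Laplacian with $1<p<\infty$, simplicity of this eigenvalue in smooth domains with connected boundary is proved by Crasta, Fragal\`a and Kawohl \cite{CFK}. The case $p=\infty$ is different, since the operator diffuses only along the gradient and has no strong comparison principle. Juutinen \cite{J07} developed the eigentheory for this case. He constructed a positive eigenfunction and obtained a local uniqueness result, but simplicity of the eigenvalue was left open. The eigenvalue itself depends only on the inradius of $\Omega$; see Blanc \cite{B20}.

A second eigenvalue problem for the infinity Laplacian arises as the limit of the variational $p$-Laplace eigenvalue problems. It was introduced by Juutinen, Lindqvist and Manfredi \cite{JLM}, and its positive solutions are known as \emph{$\infty$-ground states}. Yu \cite{Y07} proved their uniqueness in a class of domains where the distance to the boundary is a ground state. Hynd, Smart and Yu \cite{HSY} then found a planar dumbbell with non-proportional ground states. Their example is the closest earlier work to ours. It has two largest inscribed discs, and the ground states are told apart by their values at the two centres. One may therefore expect that an eigenfunction is determined by its values on the \emph{high ridge}, the set of centres of the largest inscribed balls.

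We treat the two problems together. We first show that the phenomenon of \cite{HSY} occurs for both of them in every $\cC^1$ domain with disconnected high ridge. Next we show that the above expectation is false. A ball which just fails to lie in $\Omega$ can still carry a free parameter, provided that the part of the boundary which enters it is close to a neck through which the solution is fed. Finally, we prove a monotonicity property of eigenfunctions with respect to the domain and deduce that both eigenvalues are generically simple.

Section~\ref{S-main} describes the two problems and lists the results, with an application in Subsection~\ref{S-motiv}. All the proofs are in Section~\ref{S-proof}.

\section{Statement of main results}\label{S-main}

\subsection{Model and assumptions}

By a domain we mean a bounded, open, connected subset of $\RN$, $N\ge2$. The open ball of radius $r$ about $x$ is denoted by $\sB_r(x)$, and $\sB_r=\sB_r(0)$. For a domain $\Omega$ we set
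\[
d(x)\df\dist(x,\RN\setminus\Omega),\qquad R\df\max d,\qquad \cR\df\{x\;:\;d(x)=R\}.
\]
Thus $R$ is the inradius and $\cR$ is the high ridge. We call $\sB_R(a)$, $a\in\cR$, an \emph{inball} of $\Omega$.

Let $\Delta_\infty u=\langle D^2u\,Du,Du\rangle$ and $\Delta^{\rm n}_\infty u=|Du|^{-2}\Delta_\infty u$. The two equations under study are
\begin{align}
-\Delta^{\rm n}_\infty u\,&=\,\Bigl(\frac{\pi}{2R}\Bigr)^2u\quad\text{in }\Omega,\label{EN}\\
\min\Bigl\{|Du|-\frac uR,\;-\Delta_\infty u\Bigr\}\,&=\,0\quad\text{in }\Omega.\label{EG}
\end{align}
Sub- and supersolutions are always continuous and nonnegative, and are understood in the viscosity sense \cite{CIL}. For \eqref{EN} this means the following. Given a symmetric matrix $X$, let $\ell^\pm(p,X)=\langle Xp,p\rangle/|p|^2$ for $p\neq0$. Let $\ell^+(0,X)$ and $\ell^-(0,X)$ be the largest and the smallest eigenvalue of $X$. Then $u$ is a subsolution if
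\[
-\ell^+(D\psi,D^2\psi)\,\le\,\Bigl(\frac{\pi}{2R}\Bigr)^2u
\]
at every point where a $\cC^2$ function $\psi$ touches $u$ from above. For supersolutions $\psi$ touches from below, $\ell^+$ is replaced by $\ell^-$, and the inequality is reversed. Note that $\ell^+$ is upper semicontinuous and $\ell^-$ is lower semicontinuous.

The constant in \eqref{EN} is the principal eigenvalue of \cite{J07}, that is,
\begin{equation}\label{Elam}
\sup\bigl\{\lambda\;:\;\exists\,v\in\cC(\bar\Omega),\ v>0\text{ in }\bar\Omega,\ -\Delta^{\rm n}_\infty v\ge\lambda v\text{ in }\Omega\bigr\}\,=\,\Bigl(\frac{\pi}{2R}\Bigr)^2.
\end{equation}
This identity is known \cite{B20}, and we verify it in Remark~\ref{R3.1}.

\begin{definition}
An \emph{eigenfunction} of \eqref{EN} or \eqref{EG} is a solution $u\in\cC(\bar\Omega)$ which is positive in $\Omega$ and vanishes on $\partial\Omega$. We extend it by zero to $\RN$, and call it \emph{normalized} if $\max u=1$. The eigenvalue is \emph{simple} if there is exactly one normalized eigenfunction.
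\end{definition}

\subsection{Main results}

Each theorem below is asserted both for \eqref{EN} and for \eqref{EG}. The first one shows that separate pieces of the high ridge give independent parameters.

\begin{theorem}\label{T2.1}
Let $\Omega$ be a $\cC^1$ domain, and suppose that $\cR$ is the disjoint union of nonempty compact sets $K_1,\dots,K_m$, $m\ge2$. Then there exists $\varepsilon>0$ such that for every $(h_1,\dots,h_m)\in[1-\varepsilon,1]^m$ there is an eigenfunction $u$ with $u=h_i$ on $K_i$ for all $i$. In particular, the eigenvalue is not simple.
\end{theorem}

So in a $\cC^1$ domain connectedness of $\cR$ is necessary for simplicity. Our second result shows that it is not sufficient, and that the values on $\cR$ do not determine an eigenfunction.

\begin{theorem}\label{T2.2}
For every $N\geq2$ there exists a $\cC^\infty$, strictly star-shaped domain $\Omega\subset\RN$ with the following properties.
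\begin{itemize}
\item[(i)] The high ridge consists of a single point.
\item[(ii)] There are a point $P\in\Omega$ and a nondegenerate interval $I$ such that, for every $M\in I$, some normalized eigenfunction satisfies $u(P)=M$.
\end{itemize}
\end{theorem}

We now turn to positive results. Simplicity can fail only rarely when the boundary is moved monotonically around a fixed inball.

\begin{theorem}\label{T2.3}
Let $\Omega_t$, $t\in(0,1)$, be $\cC^2$ domains, each of which has the same ball $\sB$ as its only inball. Suppose that
\[
\Omega_t\subset\Omega_s\quad\text{and}\quad\partial\Omega_t\cap\partial\Omega_s\subset\partial\sB\qquad\text{for all }s<t.
\]
Then the eigenvalue of $\Omega_t$ is simple for all but countably many $t$.
\end{theorem}

To state the generic result, fix a $\cC^\infty$ domain $O$ with outer unit normal $\mathbf n$, and an integer $k\ge2$. Let $\varepsilon_0>0$ be so small that $(z,s)\mapsto z+s\,\mathbf n(z)$ is a diffeomorphism of $\partial O\times(-2\varepsilon_0,2\varepsilon_0)$ onto its image. We give the set
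\[
\sU\df\{h\in\cC^k(\partial O)\;:\;\max|h|<\varepsilon_0\}
\]
the $\cC^k$ topology. For $h\in\sU$, let $O_h$ be the domain bounded by $\{z+h(z)\mathbf n(z):z\in\partial O\}$.

\begin{theorem}\label{T2.4}
The set of $h\in\sU$ for which the eigenvalue of $O_h$ is simple is a dense $G_\delta$ subset of $\sU$.
\end{theorem}

No assumption is made here on the shape or the topology of $O$.

\subsection{Motivation}\label{S-motiv}

The operator $\Delta^{\rm n}_\infty$ governs the tug-of-war games of \cite{PSSW}, and the eigenfunctions of \eqref{EN} are the profiles of positive separable solutions of the evolution equation $v_t=\Delta^{\rm n}_\infty v$ studied in \cite{JK}. For \eqref{EG}, simplicity matters because of the limit $p\to\infty$. Let $u_p$ be the positive first Dirichlet eigenfunction of the variational $p$-Laplacian, with $\|u_p\|_{L^p(\Omega)}=1$. By \cite{JLM}, every sequence $p_j\to\infty$ has a subsequence along which $u_{p_j}$ converges uniformly to a normalized eigenfunction of \eqref{EG}. Hence Theorem~\ref{T2.4} gives the following.

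\begin{corollary}
For all $h$ in a dense $G_\delta$ subset of $\sU$, the whole family $u_p$ converges uniformly in $O_h$ as $p\to\infty$.
\end{corollary}

\section{Proofs of main results}\label{S-proof}

Both equations are invariant under dilations of the domain. So we assume $R=\frac\pi2$, except in the proof of Theorem~\ref{T2.4}. For $0\le s\le R$ we define
\[
\varphi(s)\df\begin{cases}\sin s&\text{for \eqref{EN}},\\ s/R&\text{for \eqref{EG}}.\end{cases}
\]
In both cases $\varphi$ is concave and strictly increasing, $\varphi(R)=1$, and $s/R\le\varphi(s)\le s$. We use freely that positive multiples of sub- and supersolutions are again sub- and supersolutions. We also use that a supremum of subsolutions, if continuous, is a subsolution, and likewise for an infimum of supersolutions \cite[Lemma~4.2]{CIL}.

We begin with three standard tools. The first is comparison with cones \cite{CEG}, together with the Harnack inequality of Lindqvist and Manfredi \cite{LM}.

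\begin{lemma}\label{L3.1}
Let $v\not\equiv0$ be a supersolution in $\Omega$. If $\sB_r(x)\subset\Omega$, then
\begin{equation}\label{EL3.1A}
v(y)\,\ge\,v(x)\Bigl(1-\frac{|y-x|}{r}\Bigr)\quad\text{for }y\in\sB_r(x).
\end{equation}
Moreover, $v>0$ in $\Omega$, and if $d\ge r>0$ on the segment $[x,y]$, then
\begin{equation}\label{EL3.1B}
v(y)\,\ge\,e^{-|y-x|/r}\,v(x).
\end{equation}
If $v\le d$, then the extension of $v$ by zero is $1$-Lipschitz in $\RN$.
\end{lemma}

\begin{proof}
Suppose that $v(x)>0$. For $r'<r$ and $q>1$ let $\psi(y)=v(x)(1-|y-x|/r')^q$. A negative minimum of $v-\psi$ over $\bar\sB_{r'}(x)$ could only be attained where $0<|y-x|<r'$. There $D\psi\ne0$ and $\Delta_\infty\psi>0$, which is impossible for a supersolution of either equation. Letting $q\downarrow1$ and $r'\uparrow r$ we get \eqref{EL3.1A}. Since $\Omega$ is connected, $v>0$.

Applying \eqref{EL3.1A} at both $x$ and $y$, we see that $v$ is locally Lipschitz, with pointwise Lipschitz constant at most $v/d$. The remaining claims follow by integration along segments.
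\end{proof}

\begin{lemma}\label{L3.2}
The following hold.
\begin{itemize}
\item[(i)] Let $Z\ne\emptyset$ be closed and $d_Z=\dist(\cdot,Z)$. Then $\varphi(d_Z)$ is a supersolution in any open set where $0<d_Z\le R$.
\item[(ii)] For $a\in\RN$, the function $w_a(x)\df\varphi\bigl((R-|x-a|)^+\bigr)$ is a subsolution in $\RN$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\psi$ touch $\varphi(d_Z)$ from below at $x$, and let $z\in Z$ be nearest to $x$. For \eqref{EG}, $\psi$ also touches $|\cdot-z|/R$ from below. Hence $|D\psi(x)|=1/R\ge\psi(x)/R$ and $\Delta_\infty\psi(x)\le0$.

Now consider \eqref{EN}. If $d_Z(x)<R$, then $\psi$ touches $\sin|\cdot-z|$ from below, and this function is a classical solution near $x$ with nonzero gradient. If $d_Z(x)=R$, then $\psi\le1=\psi(x)$ near $x$, and so $D\psi(x)=0$. With $e=(z-x)/R$ we have $\psi(x+te)\le\cos t$ for small $t\geq0$. Therefore $-\ell^-(0,D^2\psi(x))\ge1$.

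(ii) At a zero of $w_a$, a test function from above has a local minimum, and the required inequality is clear. For \eqref{EN}, $w_a=\cos|\cdot-a|$ is smooth in $\sB_R(a)$ and $-\ell^\pm(Dw_a,D^2w_a)=w_a$ there. For \eqref{EG} we have $\Delta_\infty w_a=0$ in $\sB_R(a)\setminus\{a\}$, and a test function from above at $a$ satisfies $|D\psi(a)|\le1/R=w_a(a)/R$.
\end{proof}

The third tool is Perron's method, in the form due to Ishii \cite{I87}. By Lemma~\ref{L3.1}, no comparison principle is needed to obtain continuity of the solution.

\begin{lemma}\label{L3.3}
Let $\underline u\not\equiv0$ be a subsolution and $\bar u$ a supersolution in $\Omega$, with $\underline u\le\bar u\le d$. Then there is an eigenfunction $u$ with $\underline u\le u\le\bar u$.
\end{lemma}

\begin{proof}
Let $\cS$ be the set of supersolutions lying between $\underline u$ and $\bar u$, and let $u$ be their infimum. The members of $\cS$ are $1$-Lipschitz. So $u$ is a continuous supersolution which vanishes on $\partial\Omega$, and it is positive by Lemma~\ref{L3.1}.

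Suppose that $\psi$ touches $u$ from above at $x$ and violates the subsolution inequality. Then $u(x)>\underline u(x)$, since otherwise $\psi$ would touch $\underline u$. The violation is an open condition on $(\psi,D\psi,D^2\psi)$. Hence, for small $r$ and $0<\varepsilon<r^4$, the function $\tilde\psi=\psi+|\cdot-x|^4-\varepsilon$ is a supersolution in $\sB_r(x)$ and exceeds $\underline u$ there. It also exceeds $u$ near $\partial\sB_r(x)$. Replacing $u$ by $\min\{u,\tilde\psi\}$ in $\sB_r(x)$ gives a member of $\cS$ which is smaller than $u$ at $x$, a contradiction.
\end{proof}

In particular, taking $\underline u=w_a$ with $a\in\cR$ and $\bar u=\varphi(d)$, we see that every domain has a normalized eigenfunction. We can now prove the first theorem.

\begin{proof}[Proof of Theorem~\ref{T2.1}]
Let $Z_i=\{z\in\partial\Omega:\dist(z,K_i)=R\}$. Since $\partial\Omega$ is $\cC^1$, two different inballs cannot touch it at the same point. Thus $\dist(Z_i,K_j)>R$ for $i\ne j$. Choose $\gamma\in(0,R)$ so small that the sets $Y_i=\{z\in\partial\Omega:\dist(z,Z_i)\le\gamma\}$ satisfy
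\begin{equation}\label{ET2.1A}
\dist(Y_i,K_j)\,\ge\,R+\gamma\quad\text{for }i\ne j.
\end{equation}
Let $d_i=\dist(\cdot,Y_i)$, and note that $d_i\geq d$ in $\Omega$. By compactness, if $x$ is close enough to $K_i$, then its nearest boundary points lie in $Y_i$. So $K_i$ has an open neighbourhood $U_i\subset\Omega$ in which $d_i=d$, and $d_j>R$ for all $j\neq i$. Now fix $\varepsilon\in(0,1)$ such that
\begin{equation}\label{ET2.1B}
\varphi(d)<1-\varepsilon\ \text{ in }\Omega\setminus\bigcup_iU_i,
\qquad
(1-\varepsilon)\varphi(s+\gamma)\ge\varphi(s)\ \text{ for }0\le s\le R-\gamma.
\end{equation}
Given $h_1,\dots,h_m\in[1-\varepsilon,1]$, define
\[
\bar u(x)=\min\Bigl(\{\varphi(d(x))\}\cup\{h_i\,\varphi(d_i(x))\;:\;d_i(x)\le R\}\Bigr),
\qquad
\underline u=\max_j\,\sup_{a\in K_j}h_jw_a .
\]
By Lemma~\ref{L3.2}, $\underline u$ is a subsolution. In $U_i$ we have $\bar u=h_i\varphi(d)$, which is a supersolution. Let $x\notin\bigcup_iU_i$. If $d_i(x)\ge R$, then near $x$ the $i$-th term is either absent or larger than $\varphi(d)$, by \eqref{ET2.1B}. Hence, near $x$, $\bar u$ is the minimum of $\varphi(d)$ and of those $h_i\varphi(d_i)$ for which $d_i(x)<R$. This shows that $\bar u$ is a continuous supersolution in $\Omega$.

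To compare the two functions, let $a\in K_j$ and $s=R-|x-a|>0$. Then $d_j(x)\ge d(x)\ge s$. By \eqref{ET2.1A} we also have $d_i(x)\ge s+\gamma$ for $i\ne j$. Using \eqref{ET2.1B}, we see that every term in the definition of $\bar u(x)$ is at least $h_j\varphi(s)$. Thus $\underline u\le\bar u\le d$. Both functions equal $h_i$ on $K_i$, and the result follows from Lemma~\ref{L3.3}.
\end{proof}

For the second theorem we join two tangent balls by a small neck, and let the boundary cut slightly into one of them. The function $Mw_a$ of the damaged ball does not vanish on $\partial\Omega$. But for small $M$ it can be replaced near the cut by an eigenfunction, because the other ball forces every normalized eigenfunction to be steep around the neck.

\begin{proof}[Proof of Theorem~\ref{T2.2}]
We divide the proof into four steps. Set $c_1=e^{-50}/\pi$, and fix $\rho>0$ so small that
\[
I\df\bigl(6\rho,\,c_1/8\bigr)\,\ne\,\emptyset .
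\]

\noindent{\bf Step 1.} We define the domain. Write $x=(x',x_N)$, $P^\pm=\pm Re_N$ and $\sB^\pm=\sB_R(P^\pm)$. Since $2R=\pi$, we have $\sB^\pm=\{x\ne0:|x|<\pm\pi x_N/|x|\}$. Let $\tau=\rho/\pi$, and choose $g\in\cC^\infty([-1,1])$ such that
\begin{gather*}
g(t)=\pi|t|\ \text{ for }|t|\ge3\tau,\qquad \rho\le g(t)\le3\rho\ \text{ for }|t|\le3\tau,\\
g(t)\ge\pi|t|\ \text{ for }t\le0,\qquad g(2\tau)<2\rho .
\end{gather*}
The domain $\Omega=\{0\}\cup\{x\ne0:|x|<g(x_N/|x|)\}$ is smooth and strictly star-shaped, and
\begin{equation}\label{ET2.2A}
\sB^-\cup\sB_\rho\cup(\sB^+\setminus\sB_{3\rho})\,\subset\,\Omega\,\subset\,\sB^-\cup\sB^+\cup\sB_{3\rho},
\qquad \sB^+\not\subset\Omega .
\end{equation}
It lies in the cylinder $\{|x'|<R\}$. So its inradius is $R$, and every inball is centred on the axis. By \eqref{ET2.2A}, the section of $\Omega$ at height $x_N$ is the full disc $\{|x'|<R\}$ only if $x_N=\pm R$. Since $\sB^+\not\subset\Omega$, we obtain $\cR=\{P^-\}$. This proves (i).

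Let $\delta(x)=R-|x-P^+|$, and note that $\delta(x)\le x_N\le|x|$. If $x\in\sB^+\setminus\Omega$, then $x_N<3\tau|x|$ and $|x|<3\rho$, whence $\delta(x)<3\rho^2<\rho/8$. Therefore
\begin{equation}\label{ET2.2B}
\{\delta>\rho/8\}\,\subset\,\Omega .
\end{equation}

\noindent{\bf Step 2.} Fix $M\in I$ and define, in $\Omega$,
\[
\bar u(x)=\begin{cases}
\varphi(d(x))&\text{if }x_N\le0,\\
\min\{\varphi(d(x)),\,M\varphi(R-|x'|)\}&\text{if }x_N>0.
\end{cases}
\]
Both $\varphi(d)$ and $\varphi(R-|x'|)$ are supersolutions in $\Omega$, by Lemma~\ref{L3.2} with $Z=\partial\Omega$ and $Z=\{|x'|=R\}$. The section $\Omega\cap\{x_N=0\}$ is a disc of radius at most $3\rho$, and on it
\[
\varphi(d)\,\le\,3\rho\,<\,M/2\,\le\,M\varphi(R-|x'|).
\]
So $\bar u=\varphi(d)$ in a neighbourhood of this section, and $\bar u$ is a supersolution in $\Omega$. Since $w_{P^-}\le\bar u\le d$, Lemma~\ref{L3.3} gives an eigenfunction $u_0$ with $w_{P^-}\le u_0\le\bar u$.

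\smallskip
\noindent{\bf Step 3.} We claim that
\begin{equation}\label{ET2.2C}
u_0\,\ge\,\frac{c_1}{4}\,\delta\quad\text{on }\sB^+\cap\partial\sB_{4\rho}.
\end{equation}
We have $u_0(-\frac\rho2e_N)\ge\varphi(\frac\rho2)\ge\rho/\pi$, and $d\ge\rho/2$ on the segment from $-\frac\rho2e_N$ to $\frac\rho2e_N$. The convex set
\[
E=\{x\;:\;\delta(x)\ge\rho/4,\ |x|\le5\rho\}
\]
contains $\frac\rho2e_N$ and lies within distance $6\rho$ of this point. By \eqref{ET2.2B}, $d\ge\rho/8$ in $E$. Two applications of \eqref{EL3.1B} give
\[
u_0\,\ge\,e^{-48}e^{-2}\rho/\pi\,=\,c_1\rho\quad\text{in }E.
\]
Now let $y\in\sB^+$ with $|y|=4\rho$. If $\delta(y)\ge\rho/4$, then $y\in E$, and \eqref{ET2.2C} holds at $y$ because $\delta(y)\le4\rho$. Otherwise, let $\tilde y$ be the point of the segment $[y,P^+]$ with $\delta(\tilde y)=\rho/4$. Then $|y-\tilde y|=\rho/4-\delta(y)$, so that $\tilde y\in E$ and $\sB_{\rho/4}(\tilde y)\subset\sB^+\setminus\sB_{3\rho}\subset\Omega$. By \eqref{EL3.1A},
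\[
u_0(y)\,\ge\,u_0(\tilde y)\,\frac{4\delta(y)}{\rho}\,\ge\,4c_1\delta(y).
\]
This proves \eqref{ET2.2C}.

\smallskip
\noindent{\bf Step 4.} Let $G=\sB^+\setminus\bar\sB_{4\rho}$ and define
\[
\underline u=\begin{cases}\max\{u_0,\,Mw_{P^+}\}&\text{in }G,\\ u_0&\text{in }\Omega\setminus G.\end{cases}
\]
By \eqref{ET2.2A} we have $G\subset\Omega$ and $\partial G\cap\Omega=\sB^+\cap\partial\sB_{4\rho}$. On the latter set $Mw_{P^+}\le M\delta<u_0$, by \eqref{ET2.2C}. Hence $\underline u=u_0$ near $\partial G\cap\Omega$, and $\underline u$ is a continuous subsolution in $\Omega$.

We check that $\underline u\le\bar u$. Let $x\in G$. Clearly $\delta(x)\le R-|x'|$. By \eqref{ET2.2A},
\[
d(x)\,\ge\,\min\{\delta(x),\,|x|-3\rho\}\,\ge\,\delta(x)/4 .
\]
Since $\varphi$ is concave, this gives $\varphi(d(x))\ge\frac14\varphi(\delta(x))\ge Mw_{P^+}(x)$. Thus $Mw_{P^+}\le\bar u$ in $G$, as required.

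By Lemma~\ref{L3.3} there is an eigenfunction $u$ with $\underline u\le u\le\bar u$. It is normalized, since $w_{P^-}\le u\le1$. Finally, $M\le\underline u(P^+)\le\bar u(P^+)\le M$. So (ii) holds with $P=P^+$.
\end{proof}

We now prepare for Theorem~\ref{T2.3}. The next lemma traps an eigenfunction between the two barriers of Lemma~\ref{L3.2}. For \eqref{EG} such bounds are well known; see \cite{JLM,Y07}.

\begin{lemma}\label{L3.4}
Let $u$ be a normalized eigenfunction. Then $u\le\varphi(d)$, and $u\ge u(a)w_a$ for every $a\in\cR$. In particular, if $\cR=\{a\}$, then $w_a\le u\le\varphi(d)$.
\end{lemma}

\begin{proof}
For the upper bound, fix $z\in\partial\Omega$ and write $r=|x-z|$. For \eqref{EG}, let $\varepsilon\ge0$ be the least number such that
\[
u\,\le\,\psi\df r/R+\varepsilon\sqrt{1+r}\quad\text{in }\bar\Omega .
\]
If $\varepsilon>0$, equality holds at a point of $\Omega$. There $|D\psi|>1/R\ge u/R$ and $\Delta_\infty\psi<0$, which is impossible. So $u\le r/R$.

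For \eqref{EN}, fix $\rho\in(0,R)$, and choose $\kappa>1$ and $\theta>0$ with $\kappa\rho+\theta<\frac\pi2$. Let $\varepsilon\ge0$ be the least number such that
\[
u\,\le\,\psi\df\frac{\sin r}{\sin\rho}+\varepsilon\sin(\kappa r+\theta)\quad\text{in }\bar\Omega\cap\bar\sB_\rho(z).
\]
If $\varepsilon>0$, equality holds at a point of $\Omega\cap\sB_\rho(z)$. There $D\psi\ne0$ and $-\Delta^{\rm n}_\infty\psi>\psi=u$, which is impossible. So $\varepsilon=0$, and letting $\rho\uparrow R$ we get $u\le\sin r$ for $r<R$. Choosing $z$ nearest to $x$, we obtain $u\le\varphi(d)$ in both cases. It follows that $u$ attains its maximum only on $\cR$.

For \eqref{EG} the lower bound is \eqref{EL3.1A}. For \eqref{EN}, write $r=|x-a|$, and let $\varepsilon\geq0$ be the least number such that
\[
u\,\ge\,\psi(r)\df u(a)\cos r-\varepsilon\sin\bigl(\tfrac32r+\tfrac18\bigr)\quad\text{in }\bar\sB_R(a).
\]
If $\varepsilon>0$, equality holds at a point with $0<r<R$, and the supersolution inequality gives $-\psi''(r)\ge u$ there. This is also true if $\psi'(r)=0$, because then the eigenvalues of the Hessian are $\psi''(r)$ and $0$, while $u>0$. But $-\psi''(r)<\psi(r)=u$. Hence $\varepsilon=0$.
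\end{proof}

We also need a maximum principle for quotients. This is the local uniqueness result of \cite{JLM,J07}. We include a proof which covers both equations.

\begin{lemma}\label{L3.5}
Let $G$ be a bounded open set. Let $u$ be a subsolution and $v$ a supersolution in $G$, both continuous and positive in $\bar G$. Then $\max_{\bar G}u/v=\max_{\partial G}u/v$.
\end{lemma}

\begin{proof}
Suppose not, and let $f(s)=s-\eta/s$. For small $\eta>0$ we have $f(v)>0$ in $\bar G$, and $S=\max_{\bar G}u/f(v)$ is not attained on $\partial G$. Set $w=Sf(v)$. Then $u\le w$, with equality somewhere in $G$ and nowhere on $\partial G$.

A test function touching $w$ from below can be written as $\psi=Sf(\chi)$, where $\chi$ touches $v$ from below. Note that $f'>0$, $f''<0$ and $sf'(s)-f(s)=2\eta/s$. So, by the chain rule, there is a constant $c>0$, independent of $\psi$, such that at the point of contact
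\begin{equation}\label{EL3.5A}
\begin{aligned}
-\ell^-(D\psi,D^2\psi)\ge w+c\quad&\text{for \eqref{EN}},\\
R|D\psi|\ge w+c\ \text{ and }\ -\Delta_\infty\psi\ge c\quad&\text{for \eqref{EG}}.
\end{aligned}
\end{equation}
For the last inequality we used $-\Delta_\infty\psi\ge-Sf''(v)|D\chi|^2|D\psi|^2$ and $|D\chi|\ge v/R$. These inequalities extend to the closures of the subjets of $w$.

Let $(x_j,y_j)$ maximize $u(x)-w(y)-j|x-y|^4$ over $\bar G\times\bar G$. Along a subsequence, $x_j$ and $y_j$ converge to a point of $G$ where $u=w$. If $x_j=y_j$ for a large $j$, then $w$ is touched from below by a function with zero gradient and zero Hessian, contrary to \eqref{EL3.5A}. Hence $p_j=4j|x_j-y_j|^2(x_j-y_j)\ne0$. The theorem on sums \cite[Theorem~3.2]{CIL} gives matrices $X_j\le Y_j$ with $(p_j,X_j)\in\bar J^{2,+}u(x_j)$ and $(p_j,Y_j)\in\bar J^{2,-}w(y_j)$. For \eqref{EN} we obtain
\[
w(y_j)+c\,\le\,-\ell^-(p_j,Y_j)\,\le\,-\ell^+(p_j,X_j)\,\le\,u(x_j).
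\]
For \eqref{EG} we have $-\langle X_jp_j,p_j\rangle\ge c>0$, and therefore $w(y_j)+c\le R|p_j|\le u(x_j)$. In both cases we reach a contradiction as $j\to\infty$.
\end{proof}

Lemma~\ref{L3.5} does not give simplicity, since the quotient of two eigenfunctions is not controlled at $\partial\Omega$. However, Lemma~\ref{L3.4} controls it at the points where a unique inball touches the boundary. The rest of the boundary can be avoided by enlarging the domain, and this leads to the following monotonicity property.

\begin{proposition}\label{P3.1}
Let $\Omega\subset\tilde\Omega$ be domains, both having $\sB=\sB_R(a)$ as their only inball. Suppose that $\tilde\Omega$ is $\cC^2$ and $\partial\Omega\cap\partial\tilde\Omega\subset\partial\sB$. If $u$ and $v$ are any normalized eigenfunctions of $\Omega$ and $\tilde\Omega$, respectively, then $u\le v$.
\end{proposition}

\begin{proof}
We claim that
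\begin{equation}\label{EP3.1A}
\limsup_{\Omega\ni x\to z}\frac{u(x)}{v(x)}\,\le\,1\quad\text{for every }z\in\partial\Omega .
\end{equation}
This is clear if $z\in\tilde\Omega$, since then $u(z)=0<v(z)$. Otherwise $z\in\partial\tilde\Omega\cap\partial\sB$. Let $\tilde d$ be the distance function of $\tilde\Omega$, and $\nu$ its inner unit normal. Then $\nu(z)=(a-z)/R$. Fix $r\in(0,R)$ so small that $\sB_r(y+r\nu(y))\subset\tilde\Omega$ for all $y\in\partial\tilde\Omega$.

A point $x\in\Omega$ close to $z$ can be written as $x=y+\tilde d(x)\nu(y)$, where $y\in\partial\tilde\Omega$ tends to $z$ as $x\to z$. By \eqref{EL3.1A} and Lemma~\ref{L3.4},
\[
v(x)\,\ge\,v(y+r\nu(y))\,\frac{\tilde d(x)}r,\qquad u(x)\,\le\,\varphi(d(x))\,\le\,\varphi'(0)\,\tilde d(x).
\]
As $x\to z$ we have $v(y+r\nu(y))\to v(z+r\nu(z))$, and this limit is at least $w_a(z+r\nu(z))=\varphi(r)$, again by Lemma~\ref{L3.4}. So the upper limit in \eqref{EP3.1A} is at most $r\varphi'(0)/\varphi(r)$. Letting $r\downarrow0$ proves the claim.

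The two domains have the same inradius, so $u$ and $v$ solve the same equation in $\Omega$. We apply Lemma~\ref{L3.5} in $G=\{d>\varepsilon\}$ and let $\varepsilon\downarrow0$. By \eqref{EP3.1A} and the compactness of $\partial\Omega$, we get $u\le v$.
\end{proof}

We now use that a monotone function has only countably many jumps. Armstrong and Smart \cite{AS12} use this idea, with a parameter in the right-hand side, to obtain generic uniqueness for the infinity Poisson equation.

\begin{proof}[Proof of Theorem~\ref{T2.3}]
Let $\underline U_t$ and $\overline U_t$ be the pointwise infimum and supremum of all normalized eigenfunctions of $\Omega_t$. By Lemmas~\ref{L3.1} and~\ref{L3.4}, they are $1$-Lipschitz functions with compact support. Proposition~\ref{P3.1} gives $\overline U_t\le\underline U_s$ for $s<t$. Therefore the open intervals
\[
\Bigl(\int_{\RN}\underline U_t\,dx,\ \int_{\RN}\overline U_t\,dx\Bigr),\qquad t\in(0,1),
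\]
are pairwise disjoint, and only countably many of them are nonempty. For every other $t$ we have $\underline U_t=\overline U_t$, and the eigenvalue is simple.
\end{proof}

It remains to prove generic simplicity.

\begin{proof}[Proof of Theorem~\ref{T2.4}]
Let $\omega(h)$ be the supremum of $\|u-v\|_{L^\infty(\RN)}$ over all normalized eigenfunctions $u,v$ of $O_h$. We must show that $\{\omega=0\}$ is a dense $G_\delta$ set.

\smallskip
\noindent{\bf Step 1.} We show that $\omega$ is upper semicontinuous. Let $h_j\to h$ in $\sU$. The distance functions $d_j$ of $O_{h_j}$ converge uniformly to that of $O_h$, and so the inradii $R_j$ converge to the inradius of $O_h$. After rescaling, Lemmas~\ref{L3.1} and~\ref{L3.4} show that a normalized eigenfunction $u_j$ of $O_{h_j}$ is $\frac{\pi}{2R_j}$-Lipschitz and satisfies $u_j\le\frac{\pi}{2R_j}d_j$. So a subsequence converges uniformly. The limit has maximum $1$ and vanishes outside $O_h$. It is a solution in $O_h$ by the stability of viscosity solutions, and it is positive by Lemma~\ref{L3.1}.

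Applying this to pairs of eigenfunctions we get $\limsup_j\omega(h_j)\le\omega(h)$. Hence $\{\omega=0\}=\bigcap_m\{\omega<1/m\}$ is a $G_\delta$ set.

\smallskip
\noindent{\bf Step 2.} We prove density. Fix $h\in\sU$ and an inball $\sB$ of $O_h$. The function
\[
\gamma(z)=\dist\bigl(z+h(z)\mathbf n(z),\,\bar\sB\bigr),\qquad z\in\partial O,
\]
is continuous. Choose $\chi\in\cC^\infty(\partial O)$ with $h-\chi\in\sU$ such that $\chi=0$ where $\gamma=0$, and $0<\chi<\gamma$ elsewhere. A sum of countably many bump functions supported in $\{\gamma>0\}$, with sufficiently small positive coefficients, has these properties. For $t\in(0,1)$ let $\Omega_t=O_{h-t\chi}$.

By the choice of $\chi$ we have $\sB\subset\Omega_t\subset O_h$. So an inball $\sB'$ of $\Omega_t$ is also an inball of $O_h$, and it touches $\partial O_h$ at some point $z+h(z)\mathbf n(z)$. This point belongs to $\bar\Omega_t$. Hence $\chi(z)=0$, and the point lies on $\partial\sB$. Now $\sB$ and $\sB'$ have the same radius and touch $\partial O_h$ from the inside at the same point, so $\sB'=\sB$.

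For $s<t$ we have $\Omega_t\subset\Omega_s$. Their boundaries meet only at points where $\chi=0$, and these points lie on $\partial\sB$. By Theorem~\ref{T2.3} there are arbitrarily small $t>0$ with $\omega(h-t\chi)=0$. This completes the proof.
\end{proof}

We end with a comment on the scope of the results.

\begin{remark}\label{R3.1}
The eigenfunctions of \eqref{EN} are indeed the principal eigenfunctions of \cite{J07}, since \eqref{Elam} follows from the barriers used above. Let $R=\frac\pi2$, $\varepsilon>0$ and $\kappa=R/(R+\varepsilon)$. The proof of Lemma~\ref{L3.2}(i) shows that $\sin(\kappa(d+\varepsilon))$ is admissible in \eqref{Elam} with $\lambda=\kappa^2$. Conversely, let $v$ be admissible for $\lambda$, and let $a\in\cR$. The largest multiple of $w_a$ lying below $v$ touches it inside $\sB_R(a)$, where $w_a$ is smooth, and this gives $\lambda\le1$.

Our results do not characterize the domains in which the eigenvalue is simple. Theorem~\ref{T2.2} shows that such a characterization cannot depend on the high ridge alone, since for a ball the high ridge is also a point and the eigenvalue is simple by Lemma~\ref{L3.4}.
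\end{remark}

\begin{thebibliography}{99}

\bibitem{AS12} S. N. Armstrong and C. K. Smart, \emph{A finite difference approach to the infinity Laplace equation and tug-of-war games}, Trans. Amer. Math. Soc. 364 (2012), 595--636.

\bibitem{BNV} H. Berestycki, L. Nirenberg and S. R. S. Varadhan, \emph{The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. 47 (1994), 47--92.

\bibitem{BD06} I. Birindelli and F. Demengel, \emph{First eigenvalue and maximum principle for fully nonlinear singular operators}, Adv. Differential Equations 11 (2006), 91--119.

\bibitem{B20} P. Blanc, \emph{A lower bound for the principal eigenvalue of fully nonlinear elliptic operators}, Commun. Pure Appl. Anal. 19 (2020), 3613--3623.

\bibitem{CEG} M. G. Crandall, L. C. Evans and R. F. Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations 13 (2001), 123--139.

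\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{CFK} G. Crasta, I. Fragal\`a and B. Kawohl, \emph{On the first eigenvalue of the normalized $p$-Laplacian}, Proc. Amer. Math. Soc. 148 (2020), 577--590.

\bibitem{HSY} R. Hynd, C. K. Smart and Y. Yu, \emph{Nonuniqueness of infinity ground states}, Calc. Var. Partial Differential Equations 48 (2013), 545--554.

\bibitem{I87} H. Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. 55 (1987), 369--384.

\bibitem{J07} P. Juutinen, \emph{Principal eigenvalue of a very badly degenerate operator and applications}, J. Differential Equations 236 (2007), 532--550.

\bibitem{JK} P. Juutinen and B. Kawohl, \emph{On the evolution governed by the infinity Laplacian}, Math. Ann. 335 (2006), 819--851.

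\bibitem{JLM} P. Juutinen, P. Lindqvist and J. J. Manfredi, \emph{The $\infty$-eigenvalue problem}, Arch. Ration. Mech. Anal. 148 (1999), 89--105.

\bibitem{LM} P. Lindqvist and J. J. Manfredi, \emph{The Harnack inequality for $\infty$-harmonic functions}, Electron. J. Differential Equations 1995, No. 4.

\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield and D. B. Wilson, \emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. 22 (2009), 167--210.

\bibitem{Y07} Y. Yu, \emph{Some properties of the ground states of the infinity Laplacian}, Indiana Univ. Math. J. 56 (2007), 947--964.

\end{thebibliography}

\end{document}
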